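\documentclass[aps,prl,twocolumn,longbibliography,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm,color}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Lifshitz Points and Intrinsic Width of the Dynamical Phase Transition in Momentum Space Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A condensate quenched across the self-trapping threshold undergoes a dynamical phase transition, which the two-mode model describes as a sharp line with a logarithmically divergent period. In this Letter, we determine what replaces this divergence in an extended condensate with vacuum noise. We work with the coupled Gross-Pitaevskii equations for the two momentum components, and our weak-noise results are proved for the nonlinear equations, uniformly up to infinite system size. The critical line contains two Lifshitz points, at detunings of exactly $0$ and $1/9$ of the nonlinear energy. The divergence is cut off in a window whose width scales, up to explicit logarithms, as $N_\xi^{-\nu/2}$, where $N_\xi$ is the atom number per healing volume. The exponent is $\nu=1$ between the Lifshitz points and varies continuously below $1$ outside them. Between and at these points, we obtain in closed form the spin domains that appear and the rounded order parameter, through the first escape from the saddle.
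\end{abstract}

\maketitle

\paragraph{\textcolor{blue}{Introduction.}}
Interactions can prevent a Bose-Einstein condensate (BEC) from tunneling between two modes~\cite{smerzi,raghavan,albiez}. The boundary between this self-trapped motion and delocalized oscillations is a basic example of a dynamical phase transition (DPT)~\cite{marino,muniz,guan}. At the boundary, the quenched state approaches a saddle point. The time it spends there grows logarithmically as the boundary is approached, which makes the time-averaged polarization singular.

Schimelfenig \emph{et al.}~\cite{source} recently observed self-trapping and a DPT in a spin-orbit coupled (SOC) BEC with a matching optical lattice~\cite{mukho}. They derived the logarithmic law from a two-mode model. Their Gross-Pitaevskii (GP) simulations also showed spin domains that this model cannot describe, and they left the Bogoliubov analysis open. It has therefore been unclear how close to the boundary the logarithmic law holds, and what the condensate does when it fails.

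Several related effects are known. Spin waves broaden the DPT of an infinite-range magnet into a chaotic region, according to spin-wave theory and matrix product state numerics~\cite{lerose}, and fluctuations modify the DPT of large-$N$ field theories~\cite{sciolla}. In coherently coupled mixtures, spatial instabilities have been found for stationary states~\cite{bernier} and, numerically, for Rabi oscillations~\cite{chen}. Magnetic waves have been seen to emerge where a trapped cloud crosses the self-trapping threshold~\cite{farolfi}. In quenched spinor gases, the quench depth decides whether the fastest mode has zero or finite wave number~\cite{lamacraft}. To our knowledge, none of this work gives the width of the self-trapping DPT in an extended condensate.

This Letter derives that width along the entire critical line. We first find the Bogoliubov spectrum of the saddle, which divides the line into three segments. We then prove the law that replaces the logarithmic divergence. On the central segment, which ends at the zero-detuning point probed in Ref.~\cite{source}, we solve the nonlinear formation of domains. All spatial modes are retained, and the estimates do not deteriorate with the size of the system.

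\paragraph{\textcolor{blue}{Theoretical background.}}
We extend the two-mode ansatz by allowing both amplitudes to vary slowly in space,
$\Psi=\sqrt n\,[\psi_r\chi_re^{ik_Lz}+\psi_l\chi_le^{-ik_Lz}]$.
Here $n$ is the mean density and $\chi_{r/l}$ are the dressed spinors at the band minima, with overlap $0<\chi<1$. Averaged over a lattice period, the interaction energy density is $\frac12gn^2(\rho^2+2\chi^2|\psi_r\psi_l|^2)$, where $\rho=|\psi_r|^2+|\psi_l|^2$~\cite{lin}. We measure energy in units of $U=gn\chi^2$, time in units of $\hbar/U$, and each length in units of $\xi_i=\hbar/\sqrt{2m_iU}$. The masses are $m_x=m_y=m$ and $m_z=m/(1-\chi^2)$. The envelope $\psi=(\psi_r,\psi_l)^T$ obeys
\begin{equation}
i\partial_t\psi=\Big[-\nabla^2+G\rho-\mu-\frac{j+\delta}{2}\sigma_z-\frac J2\sigma_x\Big]\psi,
\label{gp}
\end{equation}
where $j=|\psi_r|^2-|\psi_l|^2$ is the polarization density, $G=\chi^{-2}+\frac12$, and $\mu$ fixes the global phase. Equation~\eqref{gp} is the model studied here. It describes the SOC gas when the interaction, lattice and detuning energies are small on the scale of the band structure.

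For uniform fields of unit density, $j$ is the imbalance $s_z$, and Eq.~\eqref{gp} is generated by
\begin{equation}
H_{\rm eff}=-\tfrac12s_z^2-J\sqrt{1-s_z^2}\cos\theta-\delta s_z .
\label{heff}
\end{equation}
This is the Hamiltonian of Ref.~\cite{source}, in whose normalization $J=\hbar\Omega_L\chi/U$ and $\delta$ is the effective detuning in units of $U/\hbar$. The quench starts from $s_z=1$. Its critical line~\cite{muniz,guan} is conveniently parametrized by the polarization $s\in(-\frac12,1)$ of the saddle. With $r=\sqrt{1-s^2}$ and $h=(1-s)/2$,
\begin{equation}
\delta=-\tfrac12s(1+s),\quad J_c=hr,\quad \lambda_0=h\sqrt{1+2s},
\label{line}
\end{equation}
where $\lambda_0$ is the two-mode instability rate. The line covers $-1<\delta<\frac18$. On it, the orbit is $s_c(t)=s+Y(e^{-\lambda_0t})$ with
\begin{equation}
Y(u)=\frac{2(1-s)(1+2s)\,u}{(1+s)(1+u^2)+2su}.
\label{Y}
\end{equation}
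We fix $\delta$ and write $J=J_c+\Delta$. The two-mode orbit then leaves the saddle at the time $t_\Delta=\lambda_0^{-1}\ln(1/|\Delta|)$, up to a constant.

We place the gas in a periodic box of side $L$ in $d=1$, $2$ or $3$ dimensions. Vacuum fluctuations enter through the truncated Wigner prescription~\cite{blakie},
\begin{equation}
\psi(\mathbf x,0)=\binom10+\eta\Phi,\quad
\Phi=L^{-d/2}\!\sum_{|\mathbf k|\le\Lambda}\!\Phi_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}.
\label{noise}
\end{equation}
The components of the $\Phi_{\mathbf k}$ are independent circular complex Gaussians of variance $\frac12$. The noise strength is $\eta=N_\xi^{-1/2}$, where $N_\xi$ is the atom number per unit volume in our units. The cutoff $\Lambda$ is any fixed number above the wave number $k_*$ defined below. Brackets $\langle\cdot\rangle$ denote the average over both box and noise, and $\|f\|=\langle|f|^2\rangle^{1/2}$.

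We study the limit $\eta,\Delta\to0$ and assume only that $L\ge\ell\equiv\ln(1/\eta)$. All error terms are uniform in $L$, so the thermodynamic limit may be taken first. Complete proofs are given in the Supplementary Materials.

\paragraph{\textcolor{blue}{Lifshitz points on the critical line.}}
A Bogoliubov mode of the saddle with $\varepsilon=k^2$ evolves as $e^{\lambda t}$, where $P(\lambda^2,\varepsilon)=0$ and
\begin{align}
P(X,\varepsilon)={}&[X+\varepsilon(\varepsilon+2G-s^2)]\nonumber\\
&\times[X+(\varepsilon+h)(\varepsilon+h-r^2)]\nonumber\\
&-\varepsilon(\varepsilon+h)s^2r^2 .
\label{P}
\end{align}
At most one branch $\lambda(k)$ is unstable. We denote its maximum by $\lambda_*$ and the position of the maximum by $k_*$. Whether a spatial mode outgrows the uniform one is decided by the sign of
\begin{align}
P(\lambda_0^2,\varepsilon)&=\varepsilon^4+(2G-s)\varepsilon^3+c_2\varepsilon^2-c_1\varepsilon,\label{P0}\\
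c_1&=\tfrac14s(1+3s)(1-s)^2,\nonumber\\
c_2&=(1-s)\big[\tfrac14(1+3s)(1-2s)-2Gs\big].\nonumber
\end{align}
The coefficient $c_1$ does not depend on $G$, and it vanishes at $s=0$ and $s=-\frac13$. This gives our first result.

\emph{Result 1. For every $0<\chi<1$, the uniform mode is the fastest if and only if $0\le\delta\le\frac19$. In this range, $\lambda(k)=\lambda_0-Dk^\beta+O(k^{\beta+2})$ with $D>0$. The exponent is $\beta=2$ in the interior and $\beta=4$ at the two ends,}
\begin{equation}
(\delta,J_c)=\big(0,\tfrac12\big)\quad\text{and}\quad\big(\tfrac19,\tfrac{4\sqrt2}{9}\big).
\end{equation}
\emph{Everywhere else on the critical line, $\lambda_*>\lambda_0$, and the maximum is nondegenerate and lies at a unique $k_*>0$.}

We call the two ends Lifshitz points, by analogy with the equilibrium points at which a modulated phase first appears~\cite{hornreich}. The zero-detuning transition lies exactly on one of them, with $D=1$. The other has $D=9\sqrt3\,G/2$. It arises from the coupling between spin and density, the last term of Eq.~\eqref{P}, and is missed if the density is frozen. In the interior, $D=-c_1/(2\lambda_0^3)$.

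\begin{table}[t]
\caption{Segments of the critical line, with the exponents that enter the width $w=(\eta\,\ell^{-\gamma})^{\nu}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Detuning & $k_*$ & $\nu=\lambda_0/\lambda_*$ & $\gamma$\\
\hline
$-1<\delta<0$ & $>0$ & $<1$ & $1/4$\\
$\delta=0$ & $0$ & $1$ & $d/8$\\
$0<\delta<1/9$ & $0$ & $1$ & $d/4$\\
$\delta=1/9$ & $0$ & $1$ & $d/8$\\
$1/9<\delta<1/8$ & $>0$ & $<1$ & $1/4$
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph{\textcolor{blue}{Width of the dynamical phase transition.}}
Two perturbations compete to remove the condensate from the saddle. The offset $\Delta$ grows at the rate $\lambda_0$, while the noise grows at the rate $\lambda_*$. With $\nu$ and $\gamma$ from Table~\ref{tab}, we define
\begin{equation}
t_\eta=\frac{\ell+\gamma\ln\ell}{\lambda_*},\qquad
w=e^{-\lambda_0t_\eta}=(\eta\,\ell^{-\gamma})^{\nu}.
\label{width}
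\end{equation}
The escape time $\tau$ is the first time at which $\|j-s_c(t)\|$ reaches a fixed, sufficiently small threshold $j_0$.

\emph{Result 2. Along the entire critical line, the solution of the nonlinear equation~\eqref{gp} has}
\begin{equation}
\tau=\frac1{\lambda_0}\ln\frac{1}{\max(|\Delta|,w)}+O(1).
\label{tau}
\end{equation}
\emph{If $|\Delta|/w\to\infty$, then $\|j-s_z(t)\|\to0$ uniformly for $t\le t_\Delta+R$ and any fixed $R$, where $s_z(t)$ is the two-mode solution. If $|\Delta|/w\to0$, the escape is a spatial pattern. Up to an error $O(j_0^2)+o(1)$, the field $j-s$ at time $\tau$ is then a centered Gaussian field, with vanishing box average and a spectrum that concentrates at $|\mathbf k|=k_*$.}

Equation~\eqref{tau} establishes the logarithmic law of Ref.~\cite{source} in the presence of all spatial modes, and it identifies where that law ends. In the two-mode model, noise rounds the transition over a range of order $N^{-1/2}$, which closes as the atom number $N$ grows. The width $w$ depends only on $N_\xi$ and stays finite in an infinite system.

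Outside the central segment, $w$ exceeds the noise amplitude $\eta$ by a power of $\eta$. For $\delta<0$,
\begin{equation}
\nu\le\frac{\sqrt{1+2s}}{1+s},
\label{nu}
\end{equation}
with equality in the limit $\chi\to0$. On the other side, $\nu\to0$ as $\delta\to\frac18$.

\paragraph{\textcolor{blue}{Spin domains and the rounded order parameter.}}
For $0\le\delta\le\frac19$, only long wavelengths survive the passage near the saddle, and the motion can be followed through nonlinear saturation. The noise acts through a single real Gaussian field,
\begin{equation}
\Xi=-\eta\,e^{-Dt_\eta(-\nabla^2)^{\beta/2}}\re\big[r\Phi_r+(1-s)\Phi_l\big].
\label{Xi}
\end{equation}
Its variance $w_0^2$ is of order $w^2$ and is given asymptotically by
\begin{equation}
w_0^2\simeq\eta^2h\int\frac{d^dk}{(2\pi)^d}\,e^{-2Dt_\eta k^\beta}.
\label{w0}
\end{equation}

\emph{Result 3. Let $0\le\delta\le\frac19$, fix any $R>0$, and let $|\Delta|\le Rw$. Then, for $0\le t\le t_\eta+R$,}
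\begin{align}
j(\mathbf x,t)&=s_c(t)+Y\big(u(\mathbf x,t)\big)+o(1),\label{profile}\\
u&=-\kappa\,[\Delta+\Xi(\mathbf x)]\,e^{\lambda_0t},\quad
\kappa=\frac{r^3(1+s)^2}{4(1-s)^3(1+2s)^3}.\nonumber
\end{align}
\emph{The norm of the error tends to zero uniformly in this time interval, and so does its integral over the interval.}

Each point thus follows the two-mode dynamics with its own lattice strength $J+\Xi(\mathbf x)$. Where $\Delta+\Xi<0$, the polarization swings back toward $1$. Where $\Delta+\Xi>0$, it crosses the barrier and swings down to $2s^2-1$. Both kinds of motion occur in a single realization. Profiles that are nonlinear functions of a filtered Gaussian field are familiar from dissipative phase ordering~\cite{kawasaki} and have been proved for the Allen-Cahn equation~\cite{hairer}. Here one arises in a Hamiltonian system, with no dissipation to remove short waves.

The domain walls of the limiting profile are the zeros of $\Delta+\Xi$. By Rice's formula~\cite{rice}, their density along any line is
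\begin{equation}
n_{\rm wall}\simeq\frac1\pi\sqrt{\frac{\Gamma\big(\frac{d+2}\beta\big)}{d\,\Gamma\big(\frac d\beta\big)}}\;
\frac{e^{-\Delta^2/2w_0^2}}{(2Dt_\eta)^{1/\beta}}.
\label{walls}
\end{equation}
The domain size grows as $(\ln N_\xi)^{1/2}$ inside the segment, but only as $(\ln N_\xi)^{1/4}$ at the Lifshitz points.

The order parameter $\bar s_z$ is the average of $j$ over the box and over a time window $T$. For $|T-t_\eta|\le R$, Eq.~\eqref{profile} gives
\begin{align}
T(\bar s_z-s)&=I(1)+\big\langle I\big(u(\mathbf x,T)\big)\big\rangle+o(1),\label{order}\\
I(u)&=4\arctan\frac{(1+s)u+s}{\sqrt{1+2s}}-4\arctan\frac{s}{\sqrt{1+2s}}.\nonumber
\end{align}
This holds in mean square, so no average over realizations is needed. At zero detuning it reduces to
\begin{equation}
T\bar s_z=\pi-4\Big\langle\arctan\frac{(\Delta+\Xi)e^{T/2}}4\Big\rangle+o(1).
\label{order0}
\end{equation}
Setting $\Xi=0$ recovers the two-mode curve, which sharpens into a step as $T$ increases. With noise, the curve instead approaches $\pi-2\pi\,\mathrm{erf}(\Delta/\sqrt2w_0)$ for large $T-t_\eta$, and its slope never exceeds $2\sqrt{2\pi}/w_0$.

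To indicate the scales, we insert the values $gn=0.60E_R$ and $\chi=0.65$ of Ref.~\cite{source}, which give $\hbar/U\approx0.3$~ms and $N_\xi\approx5$. We evaluate the formulas at $\delta=0$ and $d=3$, replacing $t_\eta$ by the asymptotically equivalent time at which $\|u\|=1$. Domains of about $4~\mu$m then form after about $4$~ms. The relative width $w_0/J_c$ is $2$--$3\%$, compared with $0.3\%$ from the uniform mode alone. These numbers are only orders of magnitude, because that cloud is trapped, $N_\xi$ is not large, and $U$ exceeds the barrier between the band minima. Weaker Raman coupling improves the last two conditions.

\paragraph{\textcolor{blue}{Conclusion \& discussion.}}
We have shown that the two-mode critical line splits into three segments in an extended condensate. We have found the window in which the critical slowing down is cut off and, on the central segment, the domain structure and order parameter inside that window. Since $w$ does not decrease with volume, proposals to use this DPT for sensing~\cite{guan} must take the density of the gas into account as well as its atom number. The results apply equally to Rabi-coupled mixtures described by Eq.~\eqref{gp} with $G>\frac32$.

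The proofs concern Eq.~\eqref{gp} with the initial data~\eqref{noise}. They do not derive this classical field description from the many-body problem. They also end with the first excursion from the saddle, so they do not determine the infinite-time average. The later interaction of the domains and the effect of a harmonic trap remain open.

\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Supplementary Materials}

\paragraph{\textcolor{blue}{Conventions and cited results.}}
We write $\|f\|_m=\langle|f|^m\rangle^{1/m}$, so that $\|f\|=\|f\|_2$. Positive constants $C$ and $c$ never depend on $\eta$, $\Delta$, $L$ or $t$. The notation $f\asymp g$ means $cg\le f\le Cg$. All random fields below are statistically translation invariant.

We use two published results. First, the defocusing cubic Schr\"odinger equation on a torus of dimension $d\le3$ has a unique global smooth solution for smooth data~\cite{bourgain}. The proof uses only the cubic form of the nonlinearity and the positivity of the quartic energy, so it applies to Eq.~\eqref{gp}. Second, a polynomial $f$ of degree at most $p$ in Gaussian variables satisfies
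\begin{equation}
\|f\|_m\le C_{m,p}\|f\|_2\qquad(2\le m<\infty),
\label{hyper}
\end{equation}
with a constant independent of the number of variables~\cite{janson}.

Our strategy follows Grenier~\cite{grenier}: an approximate solution of high order is combined with a crude stability estimate. The latter is of relative energy type~\cite{dafermos}. Averaged norms and Eq.~\eqref{hyper} make both steps independent of $L$.

\paragraph{\textcolor{blue}{Critical orbit.}}
A uniform solution of density $\rho$ has a unit Bloch vector $\mathbf S=(S_x,S_y,s_z)$, which obeys $\dot{\mathbf S}=\mathbf S\times(J,0,\rho s_z+\delta)$. It conserves $H=-\frac12\rho s_z^2-JS_x-\delta s_z$. Hence
\begin{equation}
\dot s_z^2=Q(s_z)\equiv J^2(1-s_z^2)-\big(H+\tfrac12\rho s_z^2+\delta s_z\big)^2.
\label{Q}
\end{equation}
For $\rho=1$, $s_z(0)=1$ and the parameters~\eqref{line},
\begin{equation}
Q=\tfrac14(1-s_z)(s_z-s)^2(s_z+1-2s^2).
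\end{equation}
Substitution shows that $s_z=s+Y(u_0e^{\pm\lambda_0t})$ solves Eq.~\eqref{Q} for any real $u_0$. Since $Y(1)=1-s$, this gives $s_c(t)$. The Bloch vector tends exponentially to $(r,0,s)$, where the field is $(J_c,0,s+\delta)=h(r,0,s)$.

We choose $\mu=G-h/2$ and write the uniform equation at $J_c$ as $\dot\zeta=F(\zeta)$. Then $F$ vanishes on all unit spinors with Bloch vector $(r,0,s)$. The critical solution $\zeta_c(t)$ therefore has $|\dot\zeta_c|\le Ce^{-\lambda_0t}$, and it converges to one such spinor $\zeta_*$:
\begin{equation}
|\zeta_c(t)-\zeta_*|\le Ce^{-\lambda_0t}.
\label{conv}
\end{equation}

\paragraph{\textcolor{blue}{Bogoliubov spectrum and proof of Result 1.}}
Write a perturbation of $\zeta_*$ as $f_1\zeta_*+f_2\zeta_\perp$, where $\zeta_\perp$ is the orthogonal unit spinor with $\zeta_\perp^\dagger\sigma_z\zeta_*=r$. The density and polarization change by $\rho_1=2\re f_1$ and $j_1=2\re(sf_1+rf_2)$. Linearizing Eq.~\eqref{gp} gives
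\begin{align}
i\dot f_1&=\varepsilon f_1+G\rho_1-\tfrac12sj_1,\nonumber\\
i\dot f_2&=(\varepsilon+h)f_2-\tfrac12rj_1 .
\label{bog}
\end{align}
This is a real $4\times4$ system, whose matrix we call $A(\varepsilon)$. The real parts $x_i=\re f_i$ satisfy
\begin{align}
\ddot x_1&=-\varepsilon[(\varepsilon+2G-s^2)x_1-srx_2],\nonumber\\
\ddot x_2&=-(\varepsilon+h)[(\varepsilon+h-r^2)x_2-srx_1],
\end{align}
which yields Eq.~\eqref{P}. A growing eigenvector has $j_1\ne0$, because Eq.~\eqref{bog} with $j_1=0$ has only imaginary eigenvalues.

At $X=-\varepsilon(\varepsilon+2G-s^2)$ we have $P\le0$. Both roots $X_\pm$ are therefore real, with $X_-\le0$. Whenever $X_+>0$, the eigenvalue $\lambda=\sqrt{X_+}$ is simple, and all others have nonpositive real part. Also, $X_+\to-\infty$ as $\varepsilon\to\infty$. The identity
\begin{equation}
(\varepsilon+h)(\varepsilon+h-r^2)=\varepsilon^2-2hs\varepsilon-\lambda_0^2
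\end{equation}
gives Eq.~\eqref{P0}. Since $\lambda_0^2>X_-$, the sign of $P(\lambda_0^2,\varepsilon)$ is the sign of $\lambda_0^2-X_+$.

For $-\frac13\le s\le0$, that is, $0\le\delta\le\frac19$, we have $c_1\le0$ and $c_2>0$. Then $X_+<\lambda_0^2$ for every $\varepsilon>0$. Using $\partial_XP(\lambda_0^2,0)=\lambda_0^2$, we find $\lambda=\lambda_0+c_1\varepsilon/(2\lambda_0^3)+O(\varepsilon^2)$. When $c_1=0$, we find instead $\lambda=\lambda_0-c_2\varepsilon^2/(2\lambda_0^3)+O(\varepsilon^3)$. At $s=0$, $c_2=\lambda_0^2=\frac14$. At $s=-\frac13$, $c_2=8G/9$ and $\lambda_0^2=\frac4{27}$. These give the quoted values of $D$.

For all other $s$, $c_1>0$ and so $\lambda_*>\lambda_0$. The quartic $\varepsilon\mapsto P(\lambda_*^2,\varepsilon)$ is nonnegative for $\varepsilon>0$ and vanishes at each maximizer. Its coefficients of $\varepsilon^4$, $\varepsilon^3$ and $\varepsilon^0$ are $1$, $2G-s$ and $\lambda_*^2(\lambda_*^2-\lambda_0^2)$, all positive. By Descartes' rule it has at most two positive roots, counted with multiplicity. It thus has exactly one, which is double. The maximum is unique and nondegenerate, and Result 1 follows.

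Finally, where $X_+>0$, Eq.~\eqref{P} gives
\begin{equation}
0\le X_+-(\lambda_0^2+2hs\varepsilon-\varepsilon^2)\le\frac{s^2r^2(\varepsilon+h)}{\varepsilon+2G-s^2}.
\end{equation}
For $s>0$ the expression in parentheses has the maximum $h^2(1+s)^2$. The right side is bounded, and it tends to zero locally uniformly as $G\to\infty$. This proves Eq.~\eqref{nu} and its limiting case. As $s\to-\frac12$, $\lambda_0$ vanishes while $c_1$ stays positive. Hence $\lambda_*$ stays positive and $\nu\to0$.

\paragraph{\textcolor{blue}{Linear growth along the critical orbit.}}
By Eq.~\eqref{conv}, the linearization about $\zeta_c(t)$ has the matrix $A(k^2)+B(t)$, with $|B(t)|\le Ce^{-\lambda_0t}$. Its propagator satisfies
\begin{equation}
\mathcal U_k(t,t')=e^{A(t-t')}+\int_{t'}^te^{A(t-t'')}B\,\mathcal U_k(t'',t')\,dt''.
\label{duh}
\end{equation}
Restrict $k$ to any bounded range. Near $k_*$, and also at $k=0$, the leading eigenvalue is simple and separated from the rest, so $|e^{At}|\le Ce^{\lambda(k)t}$. Away from $k_*$, compactness gives $|e^{At}|\le Ce^{(\lambda_*-c)t}$. Since $B$ is integrable, Gr\"onwall's inequality transfers these bounds to $\mathcal U_k$. In particular,
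\begin{equation}
|\mathcal U_k|\le Ce^{\lambda_*(t-t')},\qquad|\mathcal U_0|\le Ce^{\lambda_0(t-t')}.
\label{prop}
\end{equation}

For $k$ near $k_*$ or equal to $0$, Eq.~\eqref{duh} also shows that $e^{-\lambda(k)(t-t')}\mathcal U_k(t,t')$ converges as $t\to\infty$, uniformly in $k$. The limit is $\Pi_k[1+O(e^{-\lambda_0t'})]$, where $\Pi_k$ projects on the growing eigenvector. It is nonzero for large $t'$. Because $\mathcal U_k(t',0)$ is invertible, it is nonzero for $t'=0$ as well.

Let $y_{10}=\eta\,\mathcal U(t,0)\Phi$ be the linear response to the noise, and let $y_{01}$ be the linear response to $\Delta$. Denote their polarizations $2\re(\zeta_c^\dagger\sigma_zy)$ by $j_{10}$ and $j_{01}$, and define
\begin{equation}
a(t)=\frac{\eta\,e^{\lambda_*t}}{(1+t)^\gamma},\quad b(t)=|\Delta|e^{\lambda_0t},\quad\alpha=a+b .
\end{equation}
The four real components of $\Phi$ are independent, each with spectral density $\frac14$. Thus $\|y_{10}\|^2$ and $\|j_{10}\|^2$ are sums over $\mathbf k$ controlled by $\eta^2L^{-d}\sum e^{2\lambda(k)t}$. For $t\le2t_\eta$, the peak has a width of at least $c\ell^{-1/2}$, which far exceeds the spacing $2\pi/L$. The sum is therefore comparable to the integral. By Result 1, Laplace's method gives the factor $t^{-d/\beta}$ if $k_*=0$ and $t^{-1/2}$ if $k_*>0$. This defines $\gamma$ in Table~\ref{tab}, and for a fixed $t_0$ we obtain
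\begin{equation}
\|y_{10}\|\le Ca,\qquad\|j_{10}\|\ge ca\quad(t\ge t_0).
\label{lin}
\end{equation}

The growing amplitude at $k=0$ can be found exactly. Take $\Phi$ uniform, and let a subscript $1$ denote the first-order change due to $\eta\Phi$ and $\Delta$. Varying Eq.~\eqref{Q} gives
\begin{equation}
2\dot s_c\dot s_1-2\ddot s_cs_1=Q_1(s_c).
\label{var}
\end{equation}
The initial data give $\rho_1=2\eta\re\Phi_r$ and $H_1=-\eta\re\Phi_r-2J_c\eta\re\Phi_l$. At the saddle, the bracket in Eq.~\eqref{Q} equals $-J_cr$, so
\begin{align}
Q_1(s)&=2J_cr^2\Delta_1,\nonumber\\
\Delta_1&=\Delta-\eta\re[r\Phi_r+(1-s)\Phi_l].
\end{align}
For large $t$, $s_c-s\sim Y'(0)e^{-\lambda_0t}$. Write the growing part of $s_1$ as $Y'(0)u_0e^{\lambda_0t}$. The left side of Eq.~\eqref{var} then tends to $-4\lambda_0^2Y'(0)^2u_0$, and therefore
\begin{equation}
u_0=-\frac{J_cr^2\Delta_1}{2\lambda_0^2Y'(0)^2}=-\kappa\Delta_1 .
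\label{kappa}
\end{equation}
In particular, $|j_{01}|\asymp b$ for $t\ge t_0$. Since $j_{10}$ is centered and $j_{01}$ is deterministic,
\begin{equation}
\|j_{10}+j_{01}\|\asymp\alpha\qquad(t_0\le t\le2t_\eta).
\label{linsum}
\end{equation}

\paragraph{\textcolor{blue}{A stability estimate independent of system size.}}
Write Eq.~\eqref{gp} as $i\dot\psi=-\nabla^2\psi+h_0\psi+\mathcal N(\psi)$. Here $h_0$ is a constant Hermitian matrix, and $\mathcal N=\partial V/\partial\psi^\dagger$ with $V=\frac12G\rho^2-\frac14j^2$. Let $\phi$ be a smooth field that satisfies the same equation with an added residual $\mathcal R$. Suppose that $|\dot\phi|\le K+\Theta$, where $K$ is a constant and $\Theta\ge0$ is a random field. Set $v=\psi-\phi$ and
\begin{align}
\mathcal B&=V(\phi+v)-V(\phi)-2\re v^\dagger\mathcal N(\phi),\nonumber\\
\mathcal E&=\big\langle|\nabla v|^2+v^\dagger(h_0+K')v+\mathcal B\big\rangle,
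\end{align}
with a constant $K'$ such that $h_0+K'\ge1$.

The second derivative of $V$ at $\phi$ along $v$ is $G(\rho'^2+\rho\rho'')-\frac12(j'^2+jj'')$. We have $\rho''=2|v|^2$, $|j|\le\rho$, $|j''|\le2|v|^2$ and $j'^2\le4\rho|v|^2$. The second derivative is thus at least $(2G-3)|\phi|^2|v|^2$, and $2G-3>0$ because $\chi<1$. Taylor's formula with integral remainder gives $\mathcal B\asymp|\phi|^2|v|^2+|v|^4$, so
\begin{equation}
\mathcal E\asymp\big\langle|\nabla v|^2+|v|^2+|\phi|^2|v|^2+|v|^4\big\rangle .
\label{coerc}
\end{equation}

The difference obeys $i\dot v=\mathcal X-\mathcal R$, where $\mathcal X=-\nabla^2v+h_0v+\mathcal N(\phi+v)-\mathcal N(\phi)$. Since $\re(i\mathcal X^\dagger\mathcal X)=0$,
\begin{align}
\dot{\mathcal E}={}&2\re\langle i\mathcal X^\dagger\mathcal R\rangle+K'\tfrac d{dt}\langle|v|^2\rangle\nonumber\\
&+2\re\big\langle\dot\phi^\dagger[\mathcal N(\phi+v)-\mathcal N(\phi)-\mathcal N'(\phi)v]\big\rangle .
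\end{align}
After an integration by parts, the first term is at most $C\langle|\nabla v||\nabla\mathcal R|+|\mathcal R|(|v|+|\phi|^2|v|+|v|^3)\rangle$. The second is at most $C(\mathcal E+\langle|\mathcal R|^2\rangle)$. The third is at most $C\langle(K+\Theta)(|\phi||v|^2+|v|^3)\rangle$. In it we use
\begin{equation}
\Theta(|\phi||v|^2+|v|^3)\le|\phi|^2|v|^2+2|v|^4+2\Theta^4 .
\end{equation}
Young's inequality and Eq.~\eqref{coerc} now give
\begin{align}
\dot{\mathcal E}\le C_0\mathcal E+C\big\langle&|\nabla\mathcal R|^2+(1+|\phi|^2)|\mathcal R|^2\nonumber\\
&+|\mathcal R|^4+\Theta^4\big\rangle .
\label{gron}
\end{align}
These steps hold for each realization with box averages, and the noise average is taken after integrating in time. The constant $C_0$ depends on $\phi$ only through $K$. We fix $K=1+\max|F|$, with the maximum taken over unit spinors and over $|J-J_c|\le1$.

\paragraph{\textcolor{blue}{Expansion to arbitrary order.}}
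Let
\begin{equation}
\phi_M=\zeta_c+\sum_{1\le p+q\le M}y_{pq},
\end{equation}
where $y_{pq}$ is the term of degree $p$ in $\eta\Phi$ and degree $q$ in $\Delta$ in the formal solution, and $y_{00}=\zeta_c$. Except for $y_{10}$, each term vanishes at $t=0$ and solves the linearized equation with a source. The source consists of $\frac i2\Delta\sigma_xy_{p,q-1}$ and of products of two or three lower terms with bounded coefficients. Thus $y_{pq}$ is a polynomial of degree $p$ in the noise and contains only wave numbers $k\le p\Lambda$. We claim that
\begin{equation}
\|y_{pq}\|_m\le Ca^pb^q
\label{ypq}
\end{equation}
for every finite $m$ and $t\le2t_\eta$.

For $p+q=1$, this follows from Eqs.~\eqref{hyper}, \eqref{prop} and \eqref{lin}. For $p+q\ge2$, H\"older's inequality and induction bound the source by $Ca^pb^q$. For $t'\le t$,
\begin{equation}
a(t')\le(1+t-t')^\gamma e^{-\lambda_*(t-t')}a(t).
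\label{amon}
\end{equation}
If $p\ge1$, the source grows at the rate $p\lambda_*+q\lambda_0>\lambda_*$. If $p=0$, it is uniform and grows at the rate $q\lambda_0>\lambda_0$. In both cases it outgrows the relevant propagator in Eq.~\eqref{prop}. Duhamel's formula and Parseval's identity then give Eq.~\eqref{ypq} for $m=2$, and Eq.~\eqref{hyper} extends it to all $m$. Spatial derivatives obey the same bound because the wave numbers are bounded. So do time derivatives, by the equation of motion.

Now let $\alpha(t)\le1$. The residual of $\phi_M$ contains only terms of degree above $M$, so $\|\mathcal R\|_m+\|\nabla\mathcal R\|_m\le C\alpha^{M+1}$. We take $\Theta=\max(|\dot\phi_M-\dot\zeta_c|-1,0)$. This is at most $|\dot\phi_M-\dot\zeta_c|^{M+1}$, so $\langle\Theta^4\rangle\le C\alpha^{4M+4}$. Because $C_0$ does not depend on $M$, we can choose $M$ such that
\begin{equation}
(2M+2)\lambda_0>C_0 .
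\label{M}
\end{equation}
Integrating Eq.~\eqref{gron} from $\mathcal E(0)=0$ with the help of Eq.~\eqref{amon} gives $\mathcal E\le C\alpha^{2M+2}$. For $v=\psi-\phi_M$, this means
\begin{equation}
\|v\|+\|\nabla v\|+\|v\|_4^2\le C\alpha^{M+1}.
\label{main}
\end{equation}
Since $j$ is quadratic in $\psi$, it follows that
\begin{equation}
\|j-s_c-j_{10}-j_{01}\|\le C\alpha^2 .
\label{jlin}
\end{equation}

\paragraph{\textcolor{blue}{Escape time and proof of Result 2.}}
For $t\le t_0$, $\|j-s_c\|$ tends to zero. For later times, Eqs.~\eqref{linsum} and \eqref{jlin} give $\|j-s_c\|\asymp\alpha$ as long as $\alpha$ is below a small constant. For small $j_0$ we therefore have $\alpha(\tau)\asymp j_0$. Since $a(t_\eta)\asymp1$ and $b(t_\Delta)=1$, this means $\tau=\min(t_\Delta,t_\eta)+O(1)$, which is Eq.~\eqref{tau}.

If $|\Delta|/w\to0$, then $b(\tau)\to0$, and $j-s=j_{10}+O(j_0^2)+o(1)$ at time $\tau$. The bounds on $\mathcal U_k$ show that the spectrum of $j_{10}$ concentrates at $k_*$. The share of its variance in the single mode $\mathbf k=0$ is at most $C\tau^{2\gamma}L^{-d}$, which tends to zero.

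If $|\Delta|/w\to\infty$, then $t_\eta-t_\Delta\to\infty$. Let $\zeta_\Delta$ be the two-mode solution, and put $t_1=t_\Delta-R_1$ with $R_1$ large and fixed. For $t\le t_1$, all terms with $p\ge1$ tend to zero. Applying Eq.~\eqref{main} to both $\psi$ and $\zeta_\Delta$ shows that their relative energy is at most $Ce^{-(2M+2)\lambda_0R_1}+o(1)$. From $t_1$ onward we use Eq.~\eqref{gron} with $\phi=\zeta_\Delta$ and $\mathcal R=\Theta=0$. This gives
\begin{equation}
\limsup\ \sup_{t\le t_\Delta+R}\mathcal E\le Ce^{C_0(R+R_1)-(2M+2)\lambda_0R_1}.
\end{equation}
By Eq.~\eqref{M}, the right side vanishes as $R_1\to\infty$. Finally, $\|j-s_z\|\le2\|v\|+\|v\|_4^2$ with $v=\psi-\zeta_\Delta$, which completes the proof.

\paragraph{\textcolor{blue}{Domain profile and proof of Result 3.}}
Here $\lambda_*=\lambda_0$. The one-dimensional unstable manifold of $\zeta_*$ has a smooth parametrization $Z(u)$ with
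\begin{equation}
\lambda_0uZ'(u)=F(Z(u)),\qquad Z(0)=\zeta_* .
\label{Z}
\end{equation}
It has the density and energy of the saddle, so we can normalize $u$ such that $Z^\dagger\sigma_zZ=s+Y(u)$. Since $|Z|=1$, Eq.~\eqref{Z} defines $Z$ for all real $u$ and shows that each of its derivatives is bounded. The Taylor coefficient $Z_1$ is the growing eigenvector of $A(0)$. For $n\ge2$,
\begin{equation}
Z_n=[n\lambda_0-A(0)]^{-1}\mathcal S_n,
\label{Zn}
\end{equation}
where $\mathcal S_n$ collects the quadratic and cubic terms of $F$ at order $u^n$.

Let $u(\mathbf x,t)$ be the field in Eq.~\eqref{profile}. For $t-t_\eta$ fixed, all its moments are bounded. All moments of its spatial derivatives tend to zero, because its spectrum has width $t_\eta^{-1/\beta}$. We first show that, at such times,
\begin{equation}
y_n\equiv\sum_{p+q=n}y_{pq}=Z_nu^n+o(1).
\label{match}
\end{equation}
For $n=1$, rescale $k=t_\eta^{-1/\beta}k'$. Then $[\lambda(k)-\lambda_0]t\to-Dk'^\beta$. The limit of $e^{-\lambda(k)t}\mathcal U_k(t,0)$ is continuous in $k$, and at $k=0$ it is fixed by Eq.~\eqref{kappa}. Dominated convergence in $k'$ gives Eq.~\eqref{match}.

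For $n\ge2$, assume the claim at lower orders. At the time $t-t'$, with $t'$ fixed, the source of $y_n$ is $\mathcal S_nu^ne^{-n\lambda_0t'}+o(1)$, where $u$ is evaluated at time $t$. Here we have used $\zeta_c\to\zeta_*$, $\Delta\to0$ and Eq.~\eqref{hyper}. Since $B\to0$ and $\|\nabla u^n\|\to0$, the propagator acts on this source as $e^{A(0)t'}$ up to an error $o(1)$. Equations~\eqref{ypq} and \eqref{amon} justify dominated convergence in $t'$, so
\begin{equation}
y_n=\int_0^\infty e^{[A(0)-n\lambda_0]t'}dt'\,\mathcal S_nu^n+o(1).
\end{equation}
By Eq.~\eqref{Zn}, this is Eq.~\eqref{match}. Both sides are Gaussian polynomials with bounded wave numbers, so the convergence extends to gradients and to all moments.

Now set $t_1=t_\eta-R_1$. At this time, $\alpha$ and $\|u\|_m$ are at most $C\alpha_1$, with $\alpha_1=(1+R_1)^\gamma e^{-\lambda_0R_1}$. The Taylor remainder of $Z$ at order $M$ is at most $C|u|^{M+1}$, and its gradient is at most $C|u|^M|\nabla u|$. Together with Eqs.~\eqref{main} and \eqref{match}, this bounds the relative energy of $\psi$ and $\phi=Z(u)$ at $t_1$ by $C\alpha_1^{2M+2}+o(1)$.

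By Eq.~\eqref{Z}, $\dot\phi=F(\phi)$, so we may take $\Theta=0$. The residual is $\mathcal R=\nabla^2Z(u)+\frac12\Delta\sigma_xZ(u)$. It tends to zero, with its gradient, in every $\|\cdot\|_m$. Equation~\eqref{gron} gives
\begin{equation}
\limsup\ \sup_{t_1\le t\le t_\eta+R}\mathcal E\le Ce^{C_0(R+R_1)}\alpha_1^{2M+2}.
\end{equation}
The right side vanishes as $R_1\to\infty$, by Eq.~\eqref{M}. Hence $\|j-s-Y(u)\|\to0$ uniformly on every fixed interval $[t_\eta-R_2,\,t_\eta+R]$, where also $s_c\to s$.

For $t\le t_\eta-R_2$, Eq.~\eqref{jlin} and $|Y(u)|\le C|u|$ bound both $\|j-s_c\|$ and $\|Y(u)\|$ by $C(1+t_\eta-t)^\gamma e^{-\lambda_0(t_\eta-t)}$. The supremum and the integral of this bound vanish as $R_2\to\infty$. This proves Result 3.

\paragraph{\textcolor{blue}{Order parameter and domain wall density.}}
The field $\re[r\Phi_r+(1-s)\Phi_l]$ has spectral density $\frac14[r^2+(1-s)^2]=h$, which gives Eq.~\eqref{w0}. Keeping only $\mathbf k=0$ would give the two-mode variance $h/N$.

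Direct integration shows that $I(u)=\lambda_0^{-1}\int_0^uY(u')\,du'/u'$. Integrating Eq.~\eqref{profile} over time therefore gives $T(\bar s_z-s)$ as $I(1)$ plus the box average of $I(u(\mathbf x,T))$, up to $o(1)$. Let $\varrho(\mathbf x)$ be the normalized correlation function of $\Xi$. By the Hermite expansion, the covariance of $I(u)$ at separation $\mathbf x$ is at most $C|\varrho(\mathbf x)|$. By Parseval's identity, the box average of $\varrho^2$ is at most $C(t_\eta^{1/\beta}/L)^d$, which tends to zero. The box average of $I(u)$ thus converges in mean square to its expectation, proving Eq.~\eqref{order}.

At $s=0$ we have $\lambda_0=\frac12$, $\kappa=\frac14$ and $I(u)=4\arctan u$, which gives Eq.~\eqref{order0}. The derivative of that curve with respect to $\Delta$ is the convolution of a Lorentzian of total weight $-4\pi$ with the Gaussian density of $\Xi$. Its magnitude is therefore at most $4\pi/(\sqrt{2\pi}\,w_0)$.

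Finally, a smooth stationary centered Gaussian field of variance $w_0^2$ crosses the level $-\Delta$ along the $x$ axis with density $\pi^{-1}w_0^{-1}\|\partial_x\Xi\|\,e^{-\Delta^2/2w_0^2}$~\cite{rice}. Evaluating $\|\partial_x\Xi\|/w_0$ with the spectrum $e^{-2Dt_\eta k^\beta}$ gives Eq.~\eqref{walls}.

\end{document}
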